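\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\GKdim{GKdim}
\DeclareMathOperator\hdet{hdet}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\fix{fix}

\newcommand\kk{\Bbbk}
\newcommand\cS{\mathcal S}
\newcommand\fp{\mathfrak p}
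\newcommand\fa{\mathfrak a}
\newcommand\bA{\overline{A}}
\newcommand\bB{\overline{B}}
\newcommand{\p}{{\sf p}}
\renewcommand{\r}{{\sf r}}
\newcommand\grp[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[Auslander's Theorem, reflections, and pertinency]{Auslander's Theorem, reflections, and the exact pertinency of permutation actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaddis, Kirkman, Moore, and Won proved Auslander's Theorem for permutation actions on $(-1)$-skew polynomial rings and $(-1)$-quantum Weyl algebras by showing that the pertinency is at least two. We compute this pertinency for every permutation group and determine when the fixed ring of the skew polynomial ring is a graded isolated singularity. For a finite group $G$ acting on any noetherian Artin-Schelter regular domain $A$, we prove that $A\#G$ is a maximal order, and hence that Auslander's Theorem holds, unless some element of $G$ has nontrivial homological determinant and odd reflection number. If $A$ is Cohen-Macaulay, then $A\#G$ is a maximal order if and only if $G$ contains no reflection. This proves a conjecture of Li and Zhu.
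\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Let $G$ be a finite group of automorphisms of an algebra $A$. The skew group algebra $A\#G$ acts on $A$ by right $A^G$-module endomorphisms, and this gives the {\sf Auslander map}
\[ \gamma_{A,G}: A\#G \longrightarrow \End_{A^G}(A), \qquad a\#g \longmapsto \bigl(b \mapsto a\,g(b)\bigr).\]
Auslander \cite{A} showed that $\gamma_{A,G}$ is an isomorphism when $A$ is a polynomial ring and $G$ is a linear group without reflections.

The noncommutative analogues of polynomial rings are the {\sf Artin-Schelter (AS) regular} algebras. These are the connected graded algebras of finite global dimension $d$ and finite Gelfand-Kirillov (GK) dimension $n$ for which $\Ext^*_A(\kk,A)$ is a copy of $\kk(\ell)$ in cohomological degree $d$. Such an algebra is {\sf Cohen-Macaulay (CM)} if $j(M)+\GKdim M=n$ for all nonzero finitely generated graded modules $M$, where $j(M)=\min\{i:\Ext^i_A(M,A)\neq0\}$.

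A graded automorphism $g$ of finite order has a trace series $\Tr_A(g,t)=\sum_i\tr(g|_{A_i})t^i$, which is a rational function. If its pole at $t=1$ has order $n-\r(g)$, then $\r(g)$ is the {\sf reflection number} of $g$, and $g$ is a {\sf reflection} when $\r(g)=1$ \cite{KKZ1,BHZ}. The {\sf homological determinant} is the character $\hdet$ such that the expansion of $\Tr_A(g,t)$ at infinity begins with $(-1)^d\hdet(g)^{-1}t^{-\ell}$ \cite[Lemma 2.6]{JZ}.

Bao, He, and Zhang introduced the {\sf pertinency}
\[ \p(A,G)=\GKdim A-\GKdim (A\#G)/(f_G), \qquad f_G=\sum_{g\in G}1\#g. \]
They proved that, for a noetherian AS regular CM algebra with $n\geq2$, the Auslander map is an isomorphism exactly when $\p(A,G)\geq2$ \cite[Theorem 0.3]{BHZ}. Gaddis, Kirkman, Moore, and Won \cite[Theorem 2.4]{GKMW} established $\p(A,G)\geq2$, and with it Auslander's Theorem, for all subgroups of $\cS_n$ permuting the generators of
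\begin{itemize}
\item the {\sf $(-1)$-skew polynomial ring} $V_n$, with relations $x_ix_j+x_jx_i=0$ for $i\neq j$;
\item the {\sf $(-1)$-quantum Weyl algebra} $W_n$, with relations $x_ix_j+x_jx_i=1$ for $i\neq j$;
\item the Sklyanin algebra $S(1,1,-1)$, when $n=3$.
\end{itemize}
They also recorded the conjecture that $\gamma_{A,G}$ is an isomorphism whenever $A$ is a noetherian AS regular domain and $G$ contains no reflection. Two general theorems have been proved since.

\begin{thm}\label{thm.known}
Let $G\neq1$ be a finite group of graded automorphisms of a noetherian AS regular algebra $A$.
\begin{enumerate}
\item {\rm (Li-Zhu \cite[Theorem 1.1 and Corollary 3.9]{LZ})} We have $\p(A,G)\geq\min_{g\neq1}\r(g)$. Hence $\gamma_{A,G}$ is an isomorphism if $A$ is CM, $n\geq2$, and $G$ contains no reflection.
\item {\rm (Sciandra \cite[Theorem 1.1]{Sc})} If $\hdet$ is trivial on $G$, then $\gamma_{A,G}$ is an isomorphism.
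\end{enumerate}
\end{thm}

Sciandra proves part (2) for all semisimple Hopf algebras. We consider only groups.

Our first result replaces the bound of Gaddis, Kirkman, Moore, and Won by an equality. For $g\in\cS_n$, let $\supp g$ be the set of points moved by $g$. Put $\epsilon(g)=1$ if the order of $g$ is divisible by $3$ or $5$, and $\epsilon(g)=0$ otherwise.

\begin{thm}[Theorem \ref{thm.formula}]\label{thm.A}
For every nontrivial subgroup $G$ of $\cS_n$,
\[ \p(V_n,G)=\p(W_n,G)=\min_{1\neq g\in G}\bigl(|\supp g|-\epsilon(g)\bigr).\]
\end{thm}

This answers the part of \cite[Question 5.9]{BHZ} that concerns $V_n$, as well as \cite[Question 0.9(1)]{CYZ}. Earlier exact values concern particular groups. Chan, Young, and Zhang \cite{CYZ} discovered the role of the primes $3$ and $5$ for the group generated by an $n$-cycle, and Zhu \cite{Z} completed the proof that this group has pertinency $n$ exactly when $\gcd(n,15)=1$. The following corollary extends that result to all permutation groups.

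\begin{cor}[Corollary \ref{cor.isol}]
For $1\neq G\leq\cS_n$, the ring $V_n^G$ is a graded isolated singularity if and only if $G$ acts freely on $\{1,\dots,n\}$ and $\gcd(|G|,15)=1$.
\end{cor}

We then turn to arbitrary AS regular domains, where we obtain a conclusion stronger than Auslander's Theorem. No CM hypothesis is made in the next result.

\begin{thm}[Theorem \ref{thm.general} and Corollary \ref{cor.four}]\label{thm.B}
Let $G$ be a finite group of graded automorphisms of a noetherian AS regular domain $A$. Assume one of the following:
\begin{enumerate}
\item every $g\in G$ with $\hdet(g)\neq1$ has even reflection number;
\item $G$ contains no reflection and $\GKdim A\leq4$.
\end{enumerate}
Then $A\#G$ and $A^G$ are maximal orders, and $\gamma_{A,G}$ is an isomorphism.
\end{thm}

For domains, part (1) contains Theorem \ref{thm.known}(2). For $G=1$ it says that $A$ is a maximal order, which Stafford \cite{St} proved for Auslander regular CM algebras. Under the CM hypothesis we obtain a necessary and sufficient condition.

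\begin{thm}[Theorem \ref{thm.cm}]\label{thm.C}
Let $G$ be a finite group of graded automorphisms of a noetherian AS regular CM algebra $A$. The following are equivalent:
\begin{enumerate}
\item $G$ contains no reflection;
\item $A\#G$ is a maximal order;
\item $\gamma_{A,G}$ is an isomorphism and $A^G$ is a maximal order.
\end{enumerate}
Moreover, every reflection of $A$ has nontrivial homological determinant.
\end{thm}

The last assertion is \cite[Conjecture 1.3]{LZ}, which was known for Koszul algebras. A ring-theoretic criterion for a skew group ring to be a maximal order was given by Martin \cite{Ma}; Theorem \ref{thm.C} gives one that can be read from trace series.

We do not prove the statement that one would most like, namely that $\gamma_{A,G}$ is an isomorphism if and only if $G$ contains no reflection, for every noetherian AS regular domain. The ``if'' direction remains open for algebras of GK dimension at least five that are not CM, should any exist. The ``only if'' direction is obtained here for CM algebras when $A^G$ is a maximal order. Question \ref{q.final} isolates what is missing.

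Several ideas in the proofs come from earlier work. The reduction to the central subring generated by the squares $x_i^2$ is used in \cite{GKMW}, and Lemma \ref{lem.trace} is a form of the classical computation of the spin character. The comparison of pole orders of trace series is the method of Li and Zhu, and the evaluation of Euler characteristics by Hilbert series goes back to Peskine and Szpiro \cite{PS}. Lemma \ref{lem.ext} starts from the observation that the dual of a factor ring is a complex of modules over a factor ring. That observation is also the starting point of \cite{Sc}.

\section{Permutation actions and Clifford algebras}
\label{sec.perm}

In this section we prove Theorem \ref{thm.A}. Let $A$ be $V_n$ or $W_n$, so that $x_ix_j+x_jx_i=\eta$ for $i\neq j$, with $\eta\in\{0,1\}$. Let $1\neq G\leq\cS_n$. Traces of group elements are sums of roots of unity, and throughout the paper we regard them as complex numbers.

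The elements $z_i=2x_i^2-\eta$ are central, and $A$ is a finite free module over $T=\kk[z_1,\dots,z_n]$. For $c\in\kk^n$, the fiber $A_c=A/(z_i-c_i)_i$ is the Clifford algebra of $U=\bigoplus\kk x_i$ with relations
\[ uv+vu=\beta_c(u,v), \qquad \beta_c(x_i,x_j)=\eta+c_i\delta_{ij}.\]
The stabilizer $G_c$ of $c$ acts on $A_c$ and on the set $\Omega_c=\{i:c_i\neq0\}$. Let $X$ be the set of points $c$ for which there is a nonzero finite-dimensional $A_c\#G_c$-module $N$ with $N^{G_c}=0$.

\begin{lemma}\label{lem.support}
The set $X$ is closed and $\p(A,G)=n-\dim X$. If $K\leq G_c$ and some nonzero finite-dimensional $A_c\#K$-module $N$ has $N^K=0$, then $c\in X$.
\end{lemma}

\begin{proof}
The algebra $C=(A\#G)/(f_G)$ is a finite module over the central subalgebra $T^G$ of $A\#G$. So $\GKdim C$ is the dimension of the support of $C$ in $\kk^n/G$. The $C$-modules are the $A\#G$-modules $M$ with $M^G=0$.

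Suppose that the orbit of $c$ lies in the support, and let $M$ be a simple $C$-module over this orbit. The $c$-eigenspace $N$ of $T$ in $M$ is a nonzero $A_c\#G_c$-module. The translates $gN$, for $g\in G/G_c$, are independent, so $M^G=0$ forces $N^{G_c}=0$. Conversely, given $K$ and $N$ as in the statement, the module $(A\#G)\otimes_{A\#K}N$ lies over the orbit of $c$, and its space of $G$-invariants is isomorphic to $N^K=0$. Thus $X$ is the preimage of the support, and both claims follow.
\end{proof}

Suppose that $g\in\cS_n$ fixes $c$, and let $O$ be a cycle of $g$. The point $c$ has a constant value $c_O$ on $O$. Let $U_O\subset U$ be the space of vectors supported on $O$ whose coordinates sum to zero. For $u\in U_O$ and $v\in U$, the value $\beta_c(u,v)$ is $c_O$ times the standard dot product of $u$ and $v$. Hence $U$ is the orthogonal sum of $U^g$ and the spaces $U_O$. The space $U_O$ is nondegenerate if $c_O\neq0$, and it lies in the radical otherwise.

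\begin{lemma}\label{lem.trace}
Let $g$ fix $c$, and let $N$ be a finite-dimensional $A_c\#\grp{g}$-module. If $g$ has a cycle of even length in $\Omega_c$, then $\tr(g|_N)=0$. Otherwise
\[ |\tr(g|_N)|\leq2^{-s}\dim N, \qquad s=\frac12\sum_{O\subseteq\Omega_c}(|O|-1),\]
where the sum runs over the cycles of $g$ in $\Omega_c$.
\end{lemma}

\begin{proof}
If $O\subseteq\Omega_c$ has even length, the alternating sum $v$ of the generators along $O$ satisfies $g(v)=-v$ and $2v^2=c_O|O|\neq0$. Conjugation by $v$ changes the operator $g$ into $-g$, so its trace is zero.

Otherwise $U'=\bigoplus_{O\subseteq\Omega_c}U_O$ is nondegenerate of dimension $2s$, and neither $1$ nor $-1$ is an eigenvalue of $g$ on $U'$. So $U'$ has a basis of eigenvectors $a_1,\dots,a_s,b_1,\dots,b_s$ in which the $a_i$ and the $b_i$ span isotropic subspaces and $\beta_c(a_i,b_j)=\delta_{ij}$. Write $g(a_i)=\lambda_ia_i$, so that $g(b_i)=\lambda_i^{-1}b_i$.

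The Clifford algebra of $U'$ is the full endomorphism algebra of the exterior algebra $\Lambda=\Lambda(a_1,\dots,a_s)$. Multiplication therefore gives a $g$-equivariant isomorphism $\Lambda\otimes N_0\cong N$, where $N_0$ is the common kernel of the $b_i$. Hence
\[ \tr(g|_N)=\tr(g|_{N_0})\prod_i(1+\lambda_i).\]
For odd $q$, the product of $1+\lambda$ over the $q$th roots of unity $\lambda\neq1$ equals $1$. Thus $\prod_i|1+\lambda_i|^2=1$, and $|\tr(g|_N)|\leq\dim N_0=2^{-s}\dim N$.
\end{proof}

\begin{lemma}\label{lem.points}
Let $g\in G$ have prime order $q$ and fix $c$. Suppose that $\Omega_c$ contains at most $\epsilon(g)$ nontrivial cycles of $g$. Then $c\in X$.
\end{lemma}

\begin{proof}
Define $U'$, $s$, and $\Lambda$ as in the preceding proof. Either $s=0$, or $q\in\{3,5\}$ and $s=(q-1)/2$. In each case $2^s<q$.

Let $N_0$ be the Clifford algebra of $U^g$, and put $N=\Lambda\otimes N_0$. Let $U'$ act on the first factor, let $u\in U^g$ act as the parity operator tensored with $u$, and let the remaining spaces $U_O$ act as zero. This makes $N$ an $A_c$-module, and the action of $g$ on $\Lambda$ makes it an $A_c\#\grp{g}$-module. On it $g$ has at most $2^s<q$ distinct eigenvalues. After multiplying the action of $g$ by a suitable $q$th root of unity, we have $N^{\grp{g}}=0$. Now apply Lemma \ref{lem.support}.
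\end{proof}

\begin{theorem}\label{thm.formula}
Let $A=V_n$ or $W_n$, and let $1\neq G\leq\cS_n$. Then
\[\p(A,G)=\min_{1\neq g\in G}\bigl(|\supp g|-\epsilon(g)\bigr).\]
The minimum is attained at an element of prime order.
\end{theorem}

\begin{proof}
Write $\fix(g)=n-|\supp g|$, and let $F$ be the maximum of $\fix(g)+\epsilon(g)$ over $1\neq g\in G$. Every such $g$ has a power $g'$ of prime order with $\epsilon(g')=\epsilon(g)$ and $\fix(g')\geq\fix(g)$. This proves the last assertion. For an element $g$ of prime order, Lemma \ref{lem.points} shows that $X$ contains a linear subspace of dimension $\fix(g)+\epsilon(g)$. So $\dim X\geq F$, and it remains to prove $\dim X\leq F$.

For $c\in\kk^n$, let $j$ be the number of orbits of $K=G_c$ on $\Omega_c$. The points with $j\leq F$ lie in a finite union of linear subspaces of dimension at most $F$. It therefore suffices to show that $c\notin X$ when $j>F$.

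Put $h=|K|$ and $w=|\Omega_c|$, and let $\varphi(g)$ be the number of fixed points of $g$ in $\Omega_c$. For $1\neq g\in K$ we have $j-\varphi(g)\geq1+\epsilon(g)$. The orbit-counting formula gives
\[ w-j=\sum_{1\neq g\in K}\bigl(j-\varphi(g)\bigr)\geq h-1+\sum_{1\neq g\in K}\epsilon(g).\]
So each $g\neq1$ in $K$ moves $w-\varphi(g)=(w-j)+(j-\varphi(g))\geq h$ points of $\Omega_c$. If $\epsilon(g)=1$, then both $g$ and $g^{-1}\neq g$ contribute to the last sum, and $g$ moves at least $h+3$ points of $\Omega_c$.

Suppose that $g\neq1$ has no cycle of even length in $\Omega_c$, and let $s$ be as in Lemma \ref{lem.trace}. If $\epsilon(g)=1$, the nontrivial cycles of $g$ in $\Omega_c$ have length at least $3$, so $s\geq(h+3)/3$. If $\epsilon(g)=0$, they have length at least $7$, so $h\geq7$ and $s\geq3h/7$. In both cases $2^s>h$.

By Lemma \ref{lem.trace}, every nonzero finite-dimensional $A_c\#K$-module $N$ satisfies $|\tr(g|_N)|<(\dim N)/h$ for all $1\neq g\in K$. Hence
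\[ h\dim N^K=\sum_{g\in K}\tr(g|_N)>0, \]
and $c\notin X$.
\end{proof}

\section{Pertinency values and graded isolated singularities}
\label{sec.values}

In this section we record some consequences of Theorem \ref{thm.formula}. The table lists the common value of $\p(V_n,G)$ and $\p(W_n,G)$ for several families of groups.

\begin{center}
\begin{tabular}{|l|c|} \hline
subgroup $G$ of $\cS_n$ & pertinency \\ \hline
contains a transposition or a $3$-cycle & $2$ \\ \hline
any other nontrivial subgroup & at least $4$ \\ \hline
acts freely, $\gcd(|G|,15)=1$ & $n$ \\ \hline
acts freely, $\gcd(|G|,15)>1$ & $n-1$ \\ \hline
dihedral group of the $n$-gon, $n$ odd & $n-1$ \\ \hline
dihedral group of the $n$-gon, $n$ even & $n-2$ \\ \hline
\end{tabular}
\end{center}

The first row settles the entries left undetermined in the tables of \cite[Section 3]{GKMW}; the value for a single $3$-cycle was found in \cite{CYZ}. The third and fourth rows give the pertinency of an $n$-cycle for every $n$. They also show that the bound in Theorem \ref{thm.known}(1) can be far from sharp. By \cite[Lemma 1.7]{KKZ2}, the reflection number of a permutation of $V_n$ is $n$ minus its number of cycles of odd length. For the group generated by a $3k$-cycle in $\cS_{3k}$, the bound is thus $2k$, while the pertinency is $3k-1$.

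Following Ueyama \cite{U}, a noetherian connected graded algebra is a {\sf graded isolated singularity} if its category of finitely generated graded modules, modulo the finite-dimensional ones, has finite global dimension.

\begin{corollary}\label{cor.isol}
For $1\neq G\leq\cS_n$, the ring $V_n^G$ is a graded isolated singularity if and only if $G$ acts freely on $\{1,\dots,n\}$ and $\gcd(|G|,15)=1$.
\end{corollary}

\begin{proof}
Since $\p(V_n,G)\geq2$, the Auslander map is an isomorphism. By \cite[Theorem 3.10]{MU}, the ring $V_n^G$ is then a graded isolated singularity exactly when $\p(V_n,G)=n$. By Theorem \ref{thm.formula}, this means that every $g\neq1$ has $|\supp g|=n$ and $\epsilon(g)=0$.
\end{proof}

\begin{remark}
For $S(1,1,-1)$, the relations are $x_ix_j+x_jx_i=x_k^2$ with $\{i,j,k\}=\{1,2,3\}$, and the fibers over $\kk[x_1^2,x_2^2,x_3^2]$ are again Clifford algebras. Over the points $(a,a,2a)$, the vector $x_1-x_2$ lies in the radical. Over the points $(a,a,a)$ with $a\neq0$, the plane of vectors with coordinate sum zero is nondegenerate. The construction of Lemma \ref{lem.points}, applied to $(1~2)$ and to $(1~2~3)$ respectively, shows that every nontrivial subgroup of $\cS_3$ has pertinency at most $2$. With \cite[Theorem 2.4]{GKMW}, the pertinency is exactly $2$.
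\end{remark}

\section{Divisorial prime ideals}
\label{sec.primes}

In this section we study the prime ideals of a skew group algebra that can prevent it from being a maximal order. From now on, $A$ is a noetherian AS regular domain of global dimension $d$ and GK dimension $n$, and $G$ is a finite group of graded automorphisms of $A$. Put $B=A\#G$ and $e=f_G/|G|$. Modules are left modules unless we say otherwise, and $H_M(t)$ denotes the Hilbert series of $M$.

A finitely generated graded $B$-module $M$ has a finite resolution with terms $A\otimes L_i$, where the $L_i$ are finite-dimensional graded $G$-modules. As in \cite[Theorem 2.3]{JiZ}, it follows that
\begin{equation}\label{eq.trace}
\Tr_M(g,t)=p_M(g,t)\Tr_A(g,t), \qquad p_M(g,t)=\sum_i(-1)^i\Tr_{L_i}(g,t).
\end{equation}
The GK dimension of $M$ is the order of the pole of $H_M(t)$ at $t=1$ \cite[Corollary 2.2]{SZ}. Since $|\Tr_M(g,t)|\leq H_M(t)$ for $0<t<1$, the pole of $\Tr_M(g,t)$ has at most that order.

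Applying $\Hom_A(-,A)$ to the resolution of $\kk$ and taking traces gives
\begin{equation}\label{eq.functional}
\Tr_A(g^{-1},t^{-1})=(-1)^d\hdet(g)\,t^\ell\,\Tr_A(g,t).
\end{equation}
Let $\phi(g)\neq0$ be the value of $(1-t)^{n-\r(g)}\Tr_A(g,t)$ at $t=1$. For $g=1$, equation \eqref{eq.functional} shows that $n\equiv d\pmod 2$. For general $g$ it then shows that
\begin{equation}\label{eq.phi}
\overline{\phi(g)}=(-1)^{\r(g)}\hdet(g)\,\phi(g).
\end{equation}

Write $Q(S)$ for the quotient ring of a semiprime noetherian ring $S$. For a nonzero ideal $J$ of a prime noetherian ring $S$, put
\begin{gather*}
O_l(J)=\{q\in Q(S):qJ\subseteq J\},\qquad O_r(J)=\{q\in Q(S):Jq\subseteq J\},\\
J^*=\{q\in Q(S):Jq\subseteq S\}.
\end{gather*}
Then $J^*\cong\Hom_S(J,S)$ is a finitely generated right module, and $J^*/S\cong\Ext^1_S(S/J,S)$. The ring $S$ is a {\sf maximal order} if $O_l(J)=O_r(J)=S$ for all such $J$ \cite[Proposition 5.1.4]{MR}.

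\begin{lemma}\label{lem.prime}
The ring $B$ is prime, and $\gamma_{A,G}$ is an isomorphism if and only if $O_l(BeB)=B$.
\end{lemma}

\begin{proof}
Let $g\in G$ have order $k>1$. Since $A$ is a domain, the eigenvalues of $g$ on $A$ form a group, and so they are all the $k$th roots of unity. Multiplication by homogeneous eigenvectors embeds each eigenspace in a shift of every other. Their Hilbert series thus have the same leading term at $t=1$, and $\r(g)\geq1$.

The module $M=B/BeB$ has no invariants, so $\sum_g\Tr_M(g,t)=0$, and \eqref{eq.trace} gives $\GKdim M<n$. Hence $BeB\cap A\neq0$, and $e$ generates the unit ideal of the artinian quotient ring $Q=Q(A)\#G$ of $B$. As $eQe\cong Q(A)^G$ is a division ring, $Q$ is simple. So $B$ is prime, and $Q=\End_{eQe}(Qe)$.

Identify $A$ with $Be$ and $A^G$ with $eBe$. Then $\gamma_{A,G}$ is the inclusion of $B$ in $\End_{eBe}(Be)=\{q\in Q:qBe\subseteq Be\}=O_l(BeB)$.
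\end{proof}

Fix a nonzero graded prime ideal $\fp$ of $B$, and put
\[ \bB=B/\fp,\qquad m=\GKdim\bB,\qquad \alpha(g)=\lim_{t\to1}(1-t)^m\Tr_{\bB}(g,t),\]
where $g$ acts on $\bB$ by left multiplication. The ideal $\fa=\fp\cap A$ is $G$-prime, so it is the intersection of a $G$-orbit of primes of $A$. Thus $\bA=A/\fa$ is semiprime, and all of its minimal prime factors have GK dimension $m$.

We recall some standard facts about $S=\bA$ or $\bB$. By means of good filtrations, the multiplicity in dimension $m$ extends to an additive function on all finitely generated $S$-modules. It vanishes on $S/Sc$ for $c$ regular. Hence a finitely generated $S$-module is torsion if and only if its GK dimension is less than $m$. Let $\rk$ be the Goldie rank of $\bB$-modules, normalized by $\rk\bB=1$. For a finitely generated graded $\bB$-module $M$ we get
\begin{equation}\label{eq.rank}
\lim_{t\to1}(1-t)^mH_M(t)=\alpha(1)\rk M.
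\end{equation}

Now let $N$ be an $S$-bimodule that is finitely generated on both sides. Its sub-bimodules have the same GK dimension on the two sides \cite[Corollary 5.4]{KL}, so its left and right torsion submodules coincide. Regular elements therefore act injectively, and hence bijectively, on the right of the finite length module $Q(S)\otimes_SN$. So $Q(S)\otimes_SN$ is a $Q(S)$-bimodule. When $S=\bB$, the action of the matrix units of $Q(\bB)$ on the right shows that $\rk N$ is an integer.

We also need local duality \cite[Corollary 4.8, Theorems 5.1 and 6.3]{VdB}, together with the fact that local cohomology may be computed over a factor ring \cite[Theorem 8.3]{AZ}; see also \cite[Corollary 4.17]{YZ}. We use them in the following form.

\begin{itemize}
\item[(D)] There is a graded $A$-bimodule $\omega$, obtained from $A$ by a shift and a twist by a graded automorphism, with the following property. Let $A'$ be a graded factor ring of $A$, and let $N$ be a graded $A'$-bimodule that is finitely generated on both sides. Then $\RHom_A(N,\omega)\cong\RHom_{A^{\rm op}}(N,\omega)$ in the derived category of $A$-bimodules, and this object is represented by a complex of $A'$-bimodules whose cohomology is finitely generated on both sides.
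\end{itemize}

Right multiplication on $\bB$ makes each $\Ext^i_B(\bB,M)$ a left $\bB$-module. We call $\fp$ {\sf divisorial} if $\Ext^1_B(\bB,B)\cong\fp^*/B$ is not a torsion $\bB$-module.

\begin{lemma}\label{lem.ext}
Let $M$ be a finitely generated $B$-module. Each $\Ext^i_B(\bB,M)$ is a finitely generated $\bB$-module. If $\fp$ is divisorial, then this module is torsion for $i\geq2$.
\end{lemma}

\begin{proof}
We have $\Hom_A(B,A)\cong B$, and $M$ is a direct summand of $\Hom_A(B,M)$. So $\Ext^i_B(\bB,B)\cong\Ext^i_A(\bB,A)$, and $\Ext^i_B(\bB,M)$ is a direct summand of $\Ext^i_A(\bB,M)$. It suffices to prove both claims for the left $\bA$-modules $\Ext^i_A(\bB,M)$.

By (D), the object $\RHom_A(\bB,\omega)$ is represented by a complex $R$ of $\bA$-bimodules whose cohomology is finitely generated on both sides. Finite generation follows by induction on the projective dimension of $M$.

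Now let $\fp$ be divisorial. Put $Q_0=Q(\bA)$ and $K^i=Q_0\otimes_{\bA}H^i(R)$, so that $K^1\neq0$. Each $K^i$ is a right $Q_0$-module. Hence $Q_0\otimes_{\bA}R$ is quasi-isomorphic to $Q_0\otimes_{\bA}R\otimes_{\bA}Q_0$. Since $Q_0$ is semisimple, this complex splits as $\bigoplus_iK^i[-i]$ in the derived category of right $A$-modules. As $\bB$ is a perfect $A$-module, for every $A$-module $Y$ we obtain
\begin{equation}\label{eq.split}
Q_0\otimes_{\bA}\Ext^i_A(\bB,\omega\otimes_AY)\cong\bigoplus_k\Tor^A_{k-i}(K^k,Y).
\end{equation}

The left side vanishes for $i<0$, so $K^1$ has flat dimension at most $1$ over $A$. The simple right $Q_0$-modules are twists of one another by elements of $G$, and one of them is a summand of $K^1$. So $Q_0$ has flat dimension at most $1$ as a right $A$-module.

Take $Y=Q_0$. Then $\omega\otimes_AY$ is the ring $Q_0$, with $A$ acting through an automorphism. Write $Q_0'$ for $Q_0$ with this twisted action on both sides. Since $Q_0$ is semisimple,
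\[ \Ext^i_A(\bB,Q_0')\cong\Hom_{Q_0}\bigl(\Tor^A_i(Q_0',\bB),Q_0\bigr)=0\qquad(i\geq2).\]
By \eqref{eq.split}, $K^i=K^i\otimes_AQ_0=0$ for $i\geq2$. The right side of \eqref{eq.split} therefore vanishes for $i\geq2$ and every $Y$, as required.
\end{proof}

For divisorial $\fp$, Lemma \ref{lem.ext} shows that
\[ \chi(M)=\rk\Hom_B(\bB,M)-\rk\Ext^1_B(\bB,M)\]
is an additive function of finitely generated $B$-modules $M$. Put
\[ E=\Ext^1_B(\bB,\bB)=\Hom_B(\fp,\bB).\]
This $\bB$-bimodule is finitely generated on both sides and torsion-free on the right. So either $E=0$, or $\rk E\geq1$.

\begin{proposition}\label{prop.dichotomy}
Let $\fp$ be divisorial. Then $n-m$ is odd and $\rk(\fp^*/B)=1$. Moreover:
\begin{enumerate}
\item if $E=0$, then some $g\in G$ has $\hdet(g)\neq1$ and $\r(g)=n-m$;
\item if $E\neq0$, then $\alpha(g)=0$ for all $g\neq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
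Let $M$ be graded. Resolve $\bB$ by modules $A\otimes L_i$ and use $\Hom_B(A\otimes L,M)=\Hom_G(L,M)$. With \eqref{eq.trace} and \eqref{eq.functional}, this gives
\begin{align*}
\sum_i(-1)^iH_{\Ext^i_B(\bB,M)}(t)
&=\frac1{|G|}\sum_gp_{\bB}(g^{-1},t^{-1})\Tr_M(g,t)\\
&=\frac{(-1)^dt^{-\ell}}{|G|}\sum_g\hdet(g)^{-1}\Tr_{\bB}(g^{-1},t^{-1})\,p_M(g,t).
\end{align*}
Multiply by $(1-t)^m$ and let $t\to1$. By \eqref{eq.rank} and Lemma \ref{lem.ext},
\begin{equation}\label{eq.euler}
\alpha(1)\chi(M)=\frac{(-1)^{n-m}}{|G|}\sum_g\hdet(g)^{-1}\,\overline{\alpha(g)}\,p_M(g,1).
\end{equation}
For $M=B$, the function $p_M(-,1)$ is the regular character, so $\chi(B)=(-1)^{n-m}$. Also $\chi(B)=-\rk(\fp^*/B)$, because $B$ is prime. This proves the first two assertions.

(1) Here $\chi(\bB)=1$. If $\alpha(g)\neq0$, then \eqref{eq.trace} shows that $\r(g)\leq n-m$. It also shows that $p_{\bB}(g,1)$ equals $\alpha(g)/\phi(g)$ when $\r(g)=n-m$, and equals $0$ when $\r(g)<n-m$. By \eqref{eq.euler} and \eqref{eq.phi},
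\[ 0<\alpha(1)=\frac1{|G|}\sum_{\r(g)=n-m}\frac{|\alpha(g)|^2}{\ \overline{\phi(g)}\ }.\]
Since $n-m$ is odd, \eqref{eq.phi} shows that the terms with $\hdet(g)=1$ are purely imaginary. So some term has $\hdet(g)\neq1$.

(2) Here $\chi(\bB)\leq0$. We claim that $\chi(M)\leq0$ for every finitely generated $B$-module $M$.

This is clear when $\rk\Hom_B(\bB,M)=0$, and in particular for torsion $\bB$-modules. If $M$ is any finitely generated $\bB$-module, then a direct sum of copies of $M$ contains a free $\bB$-module with torsion quotient, so again $\chi(M)\leq0$. In general, either $M'=\{x\in M:\fp x=0\}$ is zero and $\chi(M)\leq0$, or $\chi(M)\leq\chi(M/M')$ with $M'\neq0$. The claim follows by noetherian induction.

Let $L$ and $L'$ be $G$-modules of the same finite dimension. The $B$-modules $A\otimes L$ and $A\otimes L'$ are torsion-free of the same Goldie rank. Since $B$ is prime and noetherian, each embeds in the other. Applying the claim to the two cokernels gives $\chi(A\otimes L)=\chi(A\otimes L')$. By \eqref{eq.euler}, the sum $\sum_g\hdet(g)^{-1}\overline{\alpha(g)}\tr(g|_L)$ depends only on $\dim L$. So the class function $\hdet^{-1}\overline\alpha$ vanishes away from the identity.
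\end{proof}

\section{Reflections and maximal orders}
\label{sec.max}

In this section we prove Theorems \ref{thm.B} and \ref{thm.C}. We keep the notation of Section \ref{sec.primes}.

\begin{lemma}\label{lem.max}
The ring $B$ is a maximal order if and only if $\gamma_{A,G}$ is an isomorphism and $A^G$ is a maximal order.
\end{lemma}

\begin{proof}
Let $B$ be a maximal order. Then $\gamma_{A,G}$ is an isomorphism by Lemma \ref{lem.prime}. Let $J$ be a nonzero ideal of $eBe$, and let $q\in eQ(B)e$ satisfy $Jq\subseteq J$. Then $BJBq=BJq\subseteq BJB$, so $q\in eBe$. The other side is the same.

For the converse, put $I=BeB$. Since $I^2=I$, Lemma \ref{lem.prime} gives $\{q:qI\subseteq B\}=O_l(I)=B$. That is, $\Ext^1_{B^{\rm op}}(B/I,B)=0$. These Ext groups may be computed over $A$, so (D) gives $\Ext^1_B(B/I,B)=0$, and $I^*=B$.

Let $B'$ be $O_l(J)$ or $O_r(J)$ for a nonzero ideal $J$ of $B$. Then $eB'e$ multiplies the nonzero ideal $eJe$ into itself, so $eB'e=eBe$. Hence $IB'I\subseteq B$. It follows that $B'I\subseteq I^*=B$, and then that $B'\subseteq B$.
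\end{proof}

\begin{proposition}\label{prop.nonmax}
Suppose that $B$ is not a maximal order. Then, after replacing $A$ by $A^{\rm op}$ if necessary, $B$ has a divisorial prime $\fp$ with $E=0$.
\end{proposition}

\begin{proof}
Since $B^{\rm op}\cong A^{\rm op}\#G$, we may assume that there is an element $q\in O_r(J)\setminus B$ for some nonzero ideal $J$. We first reduce to graded $J$. The degree filtration of $A$ extends to $Q(A)$ and to $Q(B)$, with leading terms in the graded quotient rings. Subtracting from $q$ finitely many elements of $B$, we may assume that its leading term is not in $B$. That leading term multiplies the ideal of leading terms of $J$ into itself. So we may take $J$ graded.

The ring $B'=O_r(J)$ is graded, and it is a finitely generated right $B$-module. Choose a nonzero graded sub-bimodule $N=N_0/B$ of $B'/B$ whose left annihilator $\fp$ is maximal. Then $\fp$ is a graded prime containing $J$, and $N\subseteq\fp^*/B$. Being finitely generated on the right and faithful over $\bB$ on the left, $N$ is not a torsion $\bB$-module. So $\fp$ is divisorial. By Lemma \ref{lem.ext}, $N_0$ is finitely generated on both sides.

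We claim that the ideal $\mathfrak t=\fp N_0$, which contains $\fp$, is equal to $\fp$. The chain $N_0\subseteq N_0^2\subseteq\cdots\subseteq B'$ stabilizes at some $S=N_0^k$. Then $\fp^kS\subseteq B$ and $\mathfrak tS=\fp N_0S=\fp S$. So the bimodule $N'=S/B$ satisfies $\fp^kN'=0$ and $\mathfrak tN'=\fp N'$.

If $\mathfrak t\neq\fp$, then $\GKdim N'/\fp N'<m$. Each $\fp^iN'/\fp^{i+1}N'$ is an image of $\fp^i\otimes_B(N'/\fp N')$, and $\fp^i$ is a finitely generated right ideal. Hence all of these layers have GK dimension less than $m$, and so does $N'$. This contradicts $N\subseteq N'$, and the claim follows.

Finally, consider the exact sequence
\[ \fp^*/B=\Ext^1_B(\bB,B)\longrightarrow E\longrightarrow\Ext^2_B(\bB,\fp).\]
The first map sends the class of $q$ to the map $x\mapsto xq+\fp$, so it kills $N$ by the claim. The last term is torsion by Lemma \ref{lem.ext}. Thus $\rk E\leq1-\rk N<1$, and $E=0$.
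\end{proof}

\begin{theorem}\label{thm.general}
Let $G$ be a finite group of graded automorphisms of a noetherian AS regular domain $A$. Suppose that $\r(g)$ is even for every $g\in G$ with $\hdet(g)\neq1$. Then $A\#G$ and $A^G$ are maximal orders, and $\gamma_{A,G}$ is an isomorphism.
\end{theorem}

\begin{proof}
Trace series do not change when $A$ is replaced by $A^{\rm op}$. So Propositions \ref{prop.nonmax} and \ref{prop.dichotomy}(1) show that $B$ is a maximal order. Now apply Lemma \ref{lem.max}.
\end{proof}

\begin{corollary}\label{cor.four}
The conclusions of Theorem \ref{thm.general} also hold if $\GKdim A\leq4$ and $G$ contains no reflection.
\end{corollary}

\begin{proof}
Otherwise, Propositions \ref{prop.nonmax} and \ref{prop.dichotomy} give a divisorial prime with $n-m\geq3$. Thus $m\leq1$ and $\Ext^1_A(\bB,A)\neq0$.

If $m=0$, then $d=1$. If $m=1$, then $\bB$ is a finite module over its center \cite{SW}, so it has a homogeneous central regular element $z$ of positive degree, and $\bB/z\bB$ is finite-dimensional. For $d\geq3$ we would have $\Ext^2_A(\bB/z\bB,A)=0$. Then $z$ would act surjectively on the nonzero, bounded below module $\Ext^1_A(\bB,A)$, which is impossible.

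So $d\leq2$. The polynomial $1/H_A(t)$ is then of the form $1-t^a$ or $1-\sum_it^{a_i}+t^\ell$. By Descartes' rule of signs, $n\leq2$, a contradiction.
\end{proof}

For the converse we must produce a prime ideal from a reflection.

\begin{proposition}\label{prop.mirror}
Let $g\in G$ be a reflection. Then $B$ has a graded prime $\fp$ with $m=n-1$ and $\alpha(g)\neq0$.
\end{proposition}

\begin{proof}
For a locally finite, bounded below graded space $Y$, put
\[ \mu(Y)=\limsup_{t\to1^-}\,(1-t)^{n-1}H_Y(t).\]
All modules in this proof are graded and finitely generated. On those of GK dimension at most $n-1$, the function $\mu$ is a limit, it is additive, and by \eqref{eq.trace} its values are discrete. Call such a module $Y$ {\sf critical} if $\mu(Y)>0$ and $\mu(Y/Y')=0$ for every nonzero graded submodule $Y'$. Every module of GK dimension at most $n-1$ has a finite filtration whose factors are critical or have $\mu=0$.

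We first find a suitable critical module. The ideal $BeB$ has rank $|G|$ over $A$. It is the sum of the left ideals $Beb$ with $b$ homogeneous, each of which is zero or a shift of $A$. Hence $B$ contains a direct sum of $|G|$ shifts of $A$. The quotient $M$ has $p_M(1,1)=0$ and $p_M(g,1)=-|G|$. So $\GKdim M\leq n-1$, and $(1-t)^{n-1}\Tr_M(g,t)$ has a nonzero limit at $t=1$. The same is then true for some critical factor $Y$ of $M$.

It follows that two eigenspaces of $g$ on $Y$ satisfy $\mu(Y_\lambda)>\mu(Y_{\lambda'})$, where $\lambda$ and $\lambda'$ are roots of unity of order dividing that of $g$. Choose a homogeneous $0\neq a\in A$ with $g(a)=\lambda'\lambda^{-1}a$. Then $aY_\lambda\subseteq Y_{\lambda'}$. So the kernel of $a$ on $Y$, which is $\Hom_B(B/Ba,Y)$, has $\mu>0$. A module with $\mu=0$ has no nonzero map to $Y$. Filtering $B/Ba$, we find a critical module $Z$ with
\[ \delta:=\mu(\Hom_B(Z,Y))>0.\]
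A nonzero homogeneous map $Z\to Y$ is injective, and its cokernel has $\mu=0$. Hence $(1-t)^{n-1}\Tr_Z(g,t)$ also has a nonzero limit.

Next we show that $Z$ has a large annihilator. Call homogeneous elements $z_1,\dots,z_k\in Z$ {\sf independent} if the cyclic submodule $B(z_1,\dots,z_k)$ of $Z^k$, with suitable shifts, has a quotient with $\mu=0$. For such elements, the map
\[ \Hom_B(Z,Y)^k\longrightarrow Y,\qquad(f_1,\dots,f_k)\longmapsto\sum f_i(z_i)\]
is injective. Indeed, an element of its kernel is a map $Z^k\to Y$ that factors through that quotient. Therefore $k\delta\leq\mu(Y)$.

Take an independent family with $k$ maximal, and let $\fp$ be the left ideal that annihilates all of the $z_i$. If $\fp z\neq0$ for a homogeneous $z\in Z$, then $\mu(\fp z)=\mu(Z)$, and $z_1,\dots,z_k,z$ are independent. This is impossible, so $\fp$ is the annihilator of $Z$. Thus $B/\fp$ embeds in a sum of $k\geq1$ shifts of $Z$, with a cokernel that has $\mu=0$. This gives $m=n-1$ and $\alpha(g)\neq0$.

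Finally, let $I$ and $J$ be graded ideals with $IJZ=0$ and $JZ\neq0$. Then $IZ$ is an image of $I\otimes_B(Z/JZ)$, so $\mu(IZ)=0$ and $IZ=0$. Hence $\fp$ is prime.
\end{proof}

A noetherian AS regular CM algebra is a domain, by a well-known argument. Each nonzero graded left ideal $J$ has $j(J)=0$, so $H_J/H_A$ takes a positive integer value at $t=1$. For a nonzero homogeneous element $a$, the values for $Aa$ and for the left annihilator of $a$ add up to $1$, so the annihilator is zero. The results above therefore apply to such algebras.

\begin{theorem}\label{thm.cm}
Let $G$ be a finite group of graded automorphisms of a noetherian AS regular CM algebra $A$. The following are equivalent:
\begin{enumerate}
\item $G$ contains no reflection;
\item $A\#G$ is a maximal order;
\item $\gamma_{A,G}$ is an isomorphism and $A^G$ is a maximal order.
\end{enumerate}
Moreover, every reflection of $A$ has nontrivial homological determinant.
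\end{theorem}

\begin{proof}
Statements (2) and (3) are equivalent by Lemma \ref{lem.max}. A divisorial prime has $j(\bB)=1$, and so $m=n-1$ by the CM property. If (2) fails, then Propositions \ref{prop.nonmax} and \ref{prop.dichotomy}(1) give a reflection in $G$.

Conversely, let $g\in G$ be a reflection, and take $\fp$ as in Proposition \ref{prop.mirror}. By the CM property, $\fp^*\neq B$. The left annihilator $\fp'\supseteq\fp$ of $\fp^*/B$ satisfies $(\fp')^*\neq B$. So $\GKdim B/\fp'\geq n-1$, which forces $\fp'=\fp$. As $\fp^*/B$ is finitely generated on the right, it is not a torsion $\bB$-module, and $\fp$ is divisorial.

Since $\alpha(g)\neq0$, Proposition \ref{prop.dichotomy}(2) gives $\Hom_B(\fp,\bB)=0$. Thus $\fp\fp^*\subseteq\fp$, so $O_r(\fp)=\fp^*\neq B$, and (2) fails.

For the last assertion, take $G=\grp{g}$ with $g$ a reflection. Then $B$ is not a maximal order, so $\hdet(g)\neq1$ by Theorem \ref{thm.general}.
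\end{proof}

\begin{remark}
Sections \ref{sec.primes} and \ref{sec.max} use only that $\kk$ has characteristic zero and contains the $|G|$th roots of unity. A finite extension of scalars preserves noetherianity, AS regularity, the CM property, and trace series. So \cite[Conjecture 1.3]{LZ} holds over every field of characteristic zero, as it was stated there.
\end{remark}

\begin{question}\label{q.final}
Let $G$ be a finite group of graded automorphisms of a noetherian AS regular domain $A$.
\begin{enumerate}
\item Does every divisorial prime $\fp$ of $A\#G$ satisfy $\GKdim(A\#G)/\fp=\GKdim A-1$?
\item Is $A^G$ always a maximal order?
\end{enumerate}
\end{question}

By Propositions \ref{prop.dichotomy} and \ref{prop.nonmax}, a positive answer to (1) would prove the conjecture recorded in \cite{GKMW} in full. By Theorem \ref{thm.cm}, a positive answer to (2) would prove its converse for CM algebras.

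\end{document}
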